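# Wormhole Effects on Yang–Mills Theory Coupled to Gravitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormhole vertices for Yang–Mills (YM) theory have been computed on the assumption that gravitational perturbations decouple at small gauge coupling. We show that this assumption fails at leading order for large wormholes supported by the symmetric gauge mode, however small the coupling, and we solve the coupled problem. The wave function and the vertex are obtained for any compact non-abelian gauge group and for all scalar, vector and tensor harmonics. The Gaussian kernel is positive in every mode except the lowest tensor mode, where gravity produces a negative direction. In all other tensor modes gluons and gravitons mix with an amplitude greater than $1/9$. Gluonic excitations of the wormhole therefore generate operators containing $C_{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}$ and $C_{\mu\nu\rho\sigma}\,{\rm tr}(F_{\mu\nu}F_{\rho\sigma})$, where $C$ is the Weyl tensor. We compute the coefficient of the first and the logarithmic coefficient of the second in closed form.

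## 1 Introduction

Seen from far away, a wormhole through which a closed universe leaves flat space acts as a local operator [1]. The coefficients of these operators become the $\alpha$-parameters of the low energy theory [2]. To draw conclusions about the constants of nature one must know which operator belongs to which state of the closed universe. This has been studied separately for photons [3] and for gravitons [4].

For $SO(3)$ YM theory, Lukas [5] used the harmonic expansion of ref. [6] to find oscillator wave functions and the vertices of the lowest mode of each type. They give ${\rm tr}F^2$, ${\rm tr}F^3$, ${\rm tr}F^2\tilde F$ and gluon operators with more derivatives. He omitted the gravitational perturbations, arguing that they decouple for a small gauge coupling $e$. The coupled problem, and the operators linking gravity to YM theory, were left open.

The coupled problem already arises at small $e$. With $k$ quanta in the symmetric mode $\chi$, its distance $\Delta\chi$ from the vacuum is of order $e\sqrt k$, which is indeed small. But the mixing of canonically normalized gluons and gravitons is proportional to $\Delta\chi/(ea)$, where $a$ is the radius in Planck units. The Wheeler–DeWitt equation requires $a^2\sim k$, so the mixing is of order one. In this paper we keep it exactly, in the regime

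$$1\ll k\ll 1/e^2 .$$

The first inequality says that the wormhole is large in Planck units, as the semiclassical approximation requires.

Several ingredients are known. Our background is a small amplitude limit of the Einstein–YM wormholes [7]. It is also the flat space version of the $U(1)^3$ wormhole of Marolf and Santos [8], who examined its negative modes with anti-de Sitter boundary conditions. Gluon–graviton oscillations on an isotropic triad of gauge fields have been studied in flat cosmologies [9]. Extracting a vertex from a saddle point at fixed charge is familiar from scalar and axionic wormholes [10]. The new results are the coupled wave function and vertices on this background.

We want the effective interaction $\mathcal L_\Psi$ defined by

$$\int d[h]\,d[A_0]\,\Psi[h,A_0]\int d[g]\,d[A]\,e^{-S_E}=\int d^4x_0\,\mathcal L_\Psi(x_0).\tag{1}$$

The inner integral runs over fields which match $(h,A_0)$ on a three-sphere and approach a weak external solution far from it. Expanding in the external fields gives the correlation functions of ref. [5]. As there, the path integral is evaluated semiclassically.

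Section 2 sets up the expansion and section 3 gives the wave function. The general vertex is derived in section 4. It is evaluated for the homogeneous modes in section 5 and for the other modes in section 6. We conclude in section 7. Two appendices contain the harmonics and the reduction of the scalar sector.

## 2 Harmonic Expansion around the Throat

We write the Euclidean metric as

$$ds^2=\phi^2\left[N^2d\eta^2+\gamma_{ij}(dx^i+\beta^id\eta)(dx^j+\beta^jd\eta)\right],$$

where $\gamma$ has the volume element of the unit three-sphere. A prime denotes $d/d\eta$, and $\kappa=8\pi G_N$.

The commutator terms of the canonically normalized gauge field have relative size $e\sqrt k$ and are dropped. The non-abelian structure then enters through the global Gauss law, which we impose in section 4.

Let $E$ and $B$ be the divergence-free electric and magnetic densities, and put $P=E+B$, $Q=E-B$. Up to total derivatives, the first order Lagrangians are

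$$L_{Gr}=\frac1{2\kappa}\left[\frac{\phi^2}{N}{\rm tr}K^2-12\Pi D\phi+6N\Pi^2-N\left(\phi^2R_\gamma-4\phi\nabla^2\phi+2(\nabla\phi)^2\right)\right],\tag{2}$$

$$L_{YM}=\tfrac12\left[Q\cdot{\rm curl}^{-1}P'-N\gamma_{ij}P^iQ^j+\beta\cdot(P\times Q)\right].\tag{3}$$

Here $K$ is the traceless part of $\frac12(\gamma'-\pounds_\beta\gamma)$ and $D\phi=\phi'-\beta\cdot\nabla\phi-\frac13\phi\nabla\cdot\beta$. The momentum $\Pi$ vanishes on maximal slices. Eq. (3) is invariant under the duality transformations [11]

$$P\to MP,\qquad Q\to (M^T)^{-1}Q,\tag{4}$$

where the matrix $M$ acts on colour.

Choose an $su(2)$ subalgebra of the gauge group $G$, with orthonormal basis $a=1,2,3$. Let $\omega^a$ be the invariant one-forms on $S^3$ with ${\rm curl}\,\omega^a=2\omega^a$. The symmetric solution has $N=1$, $\beta=0$, round $\gamma$, and $P^a=P_0\omega^a$, $Q^a=Q_0\omega^a$, with

$$\phi=a_0\cosh\eta,\qquad P_0=fr^2,\qquad Q_0=-\frac{c^2}{P_0},\qquad r=\tfrac12a_0e^\eta .\tag{5}$$

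The lapse constraint gives $a_0^2=\kappa c^2/2$. At large $\eta$ the space is flat with radial coordinate $r$, and it contains a constant self-dual field of strength $f$.

The charge that rescales these three colours in (4) is

$$k=-\tfrac12\int Q^a\cdot{\rm curl}^{-1}P^a=\tfrac32\pi^2c^2,\qquad\text{so that}\qquad a_0^2=\frac{\kappa k}{3\pi^2}.\tag{6}$$

It counts quanta of positive curl minus quanta of negative curl. The radius $a_0$ is the turning point of the wave function of ref. [5] with $k$ quanta in the symmetric mode.

We now expand

$$P^a=P_0(\omega^a+p^a),\quad Q^a=Q_0(\omega^a+q^a),\quad N=1+\nu,\quad \gamma=e^h,$$

and set $u=p+q$, $v=p-q$. In the Lorentzian region $Q=-\bar P$, so $u$ is a real coordinate and $v$ plays the role of its momentum. For harmonics with $n\ge3$, spatial diffeomorphisms make $h$ transverse and traceless.

The fields $u^a,v^a$ are expanded in curl eigenmodes with eigenvalue $\Omega$, and we define

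$$m=\Omega-2 .$$

Appendix A shows that they pair with the metric harmonics as follows.

| type | metric harmonic | $\Omega$ | range |
|---|---|---|---|
| tensor | curl eigenvalue $\lambda=\pm n$ | $\lambda-1$ | $n\ge3$ |
| vector | curl eigenvalue $\lambda=\pm n$ | $\lambda$ | $\lambda\ge2$ or $\lambda\le-3$ |
| scalar | $-\nabla^2=n^2-1$ | $1\pm n$ | $n\ge2$ for $+$, $n\ge3$ for $-$ |

All harmonics have unit mean square. We write the quadratic action as

$$S_2=\frac k{12}I,\qquad I=\int_0^\infty d\eta\,\mathcal L .$$

Inserting the expansion into (3) and dropping a total derivative gives

$$\mathcal L_{YM}=\sum\frac2\Omega\left[2vu'+m(u^2-v^2)\right]+\left\langle 8\nu\,{\rm tr}\,u+8\,{\rm tr}(hu)+4\,{\rm tr}\,h^2-8(\omega^a\times\beta)\cdot v^a\right\rangle,\tag{7}$$

where the brackets denote the average over $S^3$. Neither $e$ nor $k$ appears in (7), nor in the gravitational part below. Hence no choice of these parameters suppresses the mixing.

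The colours orthogonal to the subalgebra do not mix at this order. They are oscillators of frequency $|\Omega|$.

For the $n=2$ scalar and the $\lambda=2$ vector, the shift is a conformal Killing vector and appears only linearly. The resulting first class constraint removes the mode. These modes are replaced by collective coordinates: the position $x_0$ and the orientation of the wormhole relative to colour space.

## 3 Reduced Action and Wormhole Wave Function

We abbreviate $s=1/\cosh\eta$ and $t=\tanh\eta$.

**Tensor modes.** Eq. (2) contributes $\cosh^2\!\eta\,[h'^2+(n^2-1)h^2]$. For $\lambda\ne3$ we eliminate $v=u'/m$ and obtain

$$h''+2th'-(n^2-1)h=4s^2(h+u),\qquad u''=m^2u+2\Omega m\,h .\tag{8}$$

Since $\Omega m>0$, we can introduce the canonical graviton and gluon variables

$$z=h\cosh\eta,\qquad y=-u\sqrt{2/(\Omega m)} .$$

Then

$$\mathcal L_T=z'^2+(n^2+4s^2)z^2+y'^2+m^2y^2-2g\,s\,zy,\qquad g=\sqrt{8\Omega m}.\tag{9}$$

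The total derivative $-(tz^2)'$ has been dropped. It vanishes at the throat.

For $\lambda=3$ we have $m=0$, and $v$ is a Lagrange multiplier. The equations are $u'=0$ and $v'=4h$. A solution without external field has $p\to0$, that is $v\to-u$ at infinity. Its action, determined by $\partial I/\partial u=-2v(0)$, is

$$I_{3}=u^2+\int_0^\infty d\eta\left[z'^2+(9+4s^2)z^2+8szu\right].\tag{10}$$

**Vector modes.** Let $n\ge3$. By (2), (7) and (A.3), the shift enters as

$$2(\lambda^2-4)\beta^2\cosh^2\!\eta-8\sqrt{(\lambda+2)/\lambda}\;\beta v .$$

Eliminating it gives

$$\mathcal L_V=\frac2\Omega\left[2vu'+mu^2-\Big(m+\frac{4s^2}{m}\Big)v^2\right]\;\longrightarrow\;\frac{2m}{\Omega}\left[\frac{u'^2}{m^2+4s^2}+u^2\right],\tag{11}$$

where $v$ has been eliminated in the second form. The equations of motion are

$$v'=mu,\qquad v''=(m^2+4s^2)v .\tag{12}$$

**Scalar modes.** For $n\ge3$, appendix B reduces the action to two gauge invariant variables $D$ and $\xi$. With $\tau=2(n^2-1)/(n^2+2)$, the result is

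$$\frac{n^2-1}2\mathcal L_S=\frac{(D'+\tau tD)^2}{2+12s^2/(n^2-4)}+\frac{2n^2}{n^2-4}\left[\xi'^2+(n^2+5)\xi^2\right]+\frac{n^2-3-\tau^2}2D^2-4nD\xi .\tag{13}$$

**Positivity.** We now show that (9), (11) and (13) give positive definite actions, with no restriction on the values at $\eta=0$. For (11) this is clear from $m/\Omega>0$.

In (13), minimizing the non-derivative terms over $\xi$ leaves

$$\left[\frac{n^2-3-\tau^2}{2}-\frac{2(n^2-4)}{n^2+5}\right]D^2 .$$

The bracket is positive for $n\ge4$ because $\tau<2$. It is also positive for $n=3$, where $\tau=16/11$.

For (9), expanding $\int(y'+|m|ty)^2\ge0$ gives

$$\int(y'^2+m^2y^2)\ge|m|(|m|+1)\int s^2y^2 .$$

It is therefore enough that $g^2<n^2|m|(|m|+1)$. This reads $8(n-1)<n^2(n-2)$ for $\lambda=n\ge4$, and $8(n+1)<n^2(n+4)$ for $\lambda=-n\le-3$. Both inequalities hold.

In each case there is consequently a unique decaying solution with given values at the throat, and it minimizes $I$.

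The mode $\lambda=3$ is different. Eq. (10) is positive for $u=0$, so the solution with given throat values is still unique. However, the trial function $z=-us/3$ gives $I_3=-u^2/3$. Completing the square in $9z^2+8szu$ gives a lower bound. Together,

$$-\tfrac79u^2\le\min_zI_3\le-\tfrac13u^2 .\tag{14}$$

The decoupled value is $+u^2$. Gravity thus reverses the sign of the action for anisotropies of the gauge field.

**The wave function.** Let $X$ collect the reduced coordinates of all modes. Let $\mathcal X(\eta)$ be the matrix of solutions without external field, normalized by $\mathcal X(0)=1$, and let $\mathcal P(\eta)$ be their momenta. The on-shell action is

$$S_2=\tfrac12X\cdot\mathcal KX,\qquad \mathcal K=-\mathcal P(0).\tag{15}$$

This kernel is computable in every mode. In the variable $x=(1-t)/2$, each of (8), (12) and (B.3) has the form $x\,dY/dx=A(x)Y$ with $A$ analytic for $|x|<1$. Its Frobenius series, including logarithmic terms, converge in that disc [12]. The throat lies inside it, at $x=1/2$.

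At large $k$ the Wheeler–DeWitt equation becomes a Schrödinger equation for $X$ along the background [13]. A wormhole state is then specified by $k$ and by a function of $X$ on the maximal slice $\eta=0$. A complete set is

$$\Psi_{\mathbf N}(X)=e^{\frac12X\cdot\mathcal KX}\,(-\partial_X)^{\mathbf N}\,e^{-\frac12X\cdot(\mathcal K+\mathcal K_0)X},\tag{16}$$

where the multi-index $\mathbf N$ gives the occupation numbers. These functions are polynomials times $e^{-X\cdot\mathcal K_0X/2}$.

For $\lambda\neq3$ and in all other sectors we take $\mathcal K_0=\mathcal K$. For $\lambda=3$ that choice is not normalizable, and we take the free oscillator kernel

$$\tfrac12X\cdot\mathcal K_0X=\frac k{12}(u^2+3z^2).$$

By (14), $\mathcal K+\mathcal K_0$ is positive in every mode.

Since the Hamiltonian is quadratic, the extension to other slices is fixed by the classical solutions. The ground state is $(\det\mathcal X)^{-1/2}\exp(\frac12X\cdot\mathcal P\mathcal X^{-1}X)$, with $\mathcal P(0)=-\mathcal K_0$. Excited states follow by differentiating with respect to a linear term in the exponent. If the mixing is omitted, (16) reduces to products of Hermite functions as in ref. [5].

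## 4 Semiclassical Approximation

The external field is described by $f$ and by the coefficients of the growing modes. These coefficients are components of local operators at $x_0$.

| mode | external field | perturbation | operator |
|---|---|---|---|
| graviton, $\lambda=\pm n$ | $h=\mathcal Cr^{n-1}$ | $z\to\frac12(a_0/2)^{n-1}\mathcal C\,e^{n\eta}$ | $\mathcal C\sim\partial^{n-3}C_\pm$ |
| gluon, $\Omega>0$ | $\delta P=\mathcal Fr^{\Omega}$ | $p\to(\mathcal F/f)\,r^{m}$ | $\mathcal F\sim\partial^{\Omega-2}F_+$ |
| gluon, $\Omega<0$ | $\delta Q=\mathcal Fr^{-\Omega}$ | $q\to-(f\mathcal F/c^2)\,r^{-m}$ | $\mathcal F\sim\partial^{-\Omega-2}F_-$ |

The subscripts $\pm$ denote the self-dual and anti-self-dual parts. We call the growing coefficients collectively $j$.

The rescaling in (4) leaves $j$ and $X$ invariant and multiplies $f$ by a constant. An amplitude at fixed charge $k$ is therefore proportional to $f^k$. To quadratic order in the exponent, the inner integral in (1) is

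$$\mathcal N_k\,f^k\exp\left[-\tfrac12X\cdot\mathcal KX+J(j)\cdot X-R(j)\right].\tag{17}$$

Here $J$ is linear and $R$ is quadratic in $j$. The constant $\mathcal N_k$ contains the background action and the determinant. The terms kept are of order one for $X,j\sim k^{-1/2}$, while cubic terms are smaller by $k^{-1/2}$.

The derivative of the action with respect to $X$ is minus the momentum $\pi$ at the throat. Hence $J=\pi^+(0)$, where $X^+$ is the solution with external data $j$ and $X^+(0)=0$. Let $X^-$ be the solution without external field that has throat value $X$. Then

$$J\cdot X=X^-\cdot\pi^+-\pi^-\cdot X^+ .\tag{18}$$

The right hand side is independent of $\eta$ and can be evaluated at infinity.

If $J=0$, then $X^+$ has vanishing position and momentum at the throat, so $j=0$. Thus $j\mapsto J$ is invertible in every harmonic.

We multiply (17) by (16) and integrate by parts in $X$. We then average over $SO(4)\times G$. This performs the orientation integral and imposes the remaining rotational constraints [14] and the Gauss law. The general vertex is

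$$\boxed{\;\mathcal L_{k,\mathbf N}=\mathcal N_k\int_{SO(4)\times G}f^k\,J^{\mathbf N}\,\mathcal V,\qquad \mathcal V=\exp\left[\tfrac12J\cdot(\mathcal K+\mathcal K_0)^{-1}J-R\right].\;}\tag{19}$$

A state independent factor has been absorbed into $\mathcal N_k$. As in ref. [5], derivatives are completed to covariant ones.

The factor $\mathcal V=1+O(j^2)$ is common to all states, so the leading operator of $\Psi_{\mathbf N}$ is $f^kJ^{\mathbf N}$. Since $J$ is invertible, every invariant of the form $f^k$ times a polynomial in $j$ occurs as a leading operator. For the colours orthogonal to the subalgebra, (18) gives simply $J=2\pi^2(a_0/2)^{|\Omega|}\mathcal F$.

In a harmonic with two channels, the faster growing solution can be redefined by adding a multiple of the slower one. It also contains logarithms in general. This is ordinary operator mixing, and fixing it requires a matching radius $L$, on which $R$ depends as well. The solution with only the slow growth is unambiguous. So is the coupling of the lowest dimensional operator in each harmonic.

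## 5 Wormhole Vertices from the Homogeneous Modes

After a rotation, a constant self-dual field in the three colours has components ${\sf f}=f(1+\delta)$. The symmetric traceless matrix $\delta$ is the external datum of the $\lambda=3$ gluon.

Setting $\mathcal V=1$ and $\mathbf N=0$ in (19) gives the decoupled vertex, which is the average of $f^k$. For $G=SO(3)$,

$$\int dO\,({\rm tr}\,O{\sf f})^2=\tfrac13{\rm tr}\,{\sf f}^T{\sf f},\qquad\int dO\,({\rm tr}\,O{\sf f})^3=\det{\sf f}.$$

These are ${\rm tr}F_+^2$ and ${\rm tr}F_+^3$. Combining them with their mirror images gives the operators found in ref. [5] for $k=2,3$, together with the total derivative ${\rm tr}F\tilde F$. There is only one invariant of each of these degrees, so gravity cannot change their form.

For large $k$ there are many invariants, and gravity does change the result. Suppose first that the external Weyl tensor vanishes. The solution with $X(0)=0$ is obtained from the background by (4), with $p=-q=\delta$ and $h=0$. Since $\pi_u=kv/6$, we get

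$$J_u=\frac k3\,\delta,\qquad J_z=0 .$$

The boundary condition $u=0$ sets the generators of the unimodular part of (4) to zero. The amplitude at $X=0$ is therefore proportional to $(\det{\sf f})^{k/3}$, which for $SO(3)$ is $({\rm tr}F_+^3)^{k/3}$. Expanding it gives $R=\frac k6{\rm tr}\,\delta^2$.

Define a number $\Gamma$ by

$$\min_z\left[I_3+u^2+3z(0)^2\right]=(2-\Gamma)u^2 .$$

The trial function $z=-\frac4{15}us$ and the lower bound in (14) give $\frac{16}{15}\le\Gamma\le\frac{16}9$. Eq. (19) becomes

$$\mathcal V=\exp\left[\frac k6\,\frac{\Gamma}{2-\Gamma}\,{\rm tr}\,\delta^2\right],\qquad \frac87\le\frac\Gamma{2-\Gamma}\le8 .\tag{20}$$

The decoupled calculation has $\Gamma=0$. Thus even the state with quanta only in the symmetric mode has its vertex changed at leading order.

Now include an external self-dual Weyl tensor. The solution with $X(0)=0$ has $u=0$ and $z''=(9+4s^2)z$. Using $4s^2=16e^{-2\eta}+\dots$, we find

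$$z=\frac{a_0^2\,\mathcal C}{8}\left(e^{3\eta}-2e^{\eta}+\dots\right),\qquad h=\mathcal Cr^2-\tfrac34a_0^2\,\mathcal C+O(r^{-2}).$$

Since $v=2p$, we have $p'=2h$. The term $\mathcal Cr^2$ in $p$ is present without the wormhole. We therefore define the external anisotropy at the matching radius by $\delta(L)=p-\mathcal Cr^2$ at $r=L$. Integrating back to the throat gives

$$J_u=\frac k3\,p(0)=\frac k3\left[\delta(L)+\frac32a_0^2\,\mathcal C\left(\ln\frac L{a_0}+{\rm const}\right)\right].\tag{21}$$

The singlet state with two quanta in $u$ has the vertex $f^k\,{\rm tr}J_u^2\,\mathcal V$. By (A.4), the cross term in ${\rm tr}J_u^2$ is

$$-\frac{k^2a_0^2}{24}\left(\ln\frac L{a_0}+{\rm const}\right)\frac{C_{\mu\nu\rho\sigma}F^a_{+\mu\nu}F^a_{+\rho\sigma}}{F^b_{+\alpha\beta}F^b_{+\alpha\beta}} .\tag{22}$$

The denominator equals $3f^2$ at this order and cancels against $f^k$. Eq. (22) is an operator coupling gravity to YM theory, of the kind anticipated in ref. [5]. The constant depends on the matching prescription. The coefficient of the logarithm does not, so the operator cannot be absent at all scales.

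## 6 Effects of the Higher Tensor, Vector and Scalar Modes

**Tensor modes.** For $\lambda=-n$ the graviton decays more slowly than the gluon, since $|m|=n+3$. For $\lambda=n\ge4$ the gluon is slower, since $m=n-3$. Define the long range amplitude $\rho$ by

$$z\to\rho\,e^{-n\eta}\quad(\lambda=-n),\qquad y\to\rho\,e^{-m\eta}\quad(\lambda=n\geq4).$$

It is linear in the throat values: $\rho=\rho_z\,z(0)+\rho_y\,y(0)$. Evaluating (18) at infinity gives the coupling of the lowest dimensional operator,

$$J\cdot X=\frac{kn}6\Big(\frac{a_0}2\Big)^{n-1}\mathcal C\,\rho\quad(\lambda=-n),\qquad J\cdot X=-\frac k3\sqrt{\frac{2m}\Omega}\Big(\frac{a_0}2\Big)^{m}\frac{\mathcal F}f\,\rho\quad(\lambda=n).\tag{23}$$

The conversion amplitudes are $\rho_y$ in the first case and $\rho_z$ in the second. Both vanish in the decoupled theory. We now bound them from below.

Take nonnegative throat values. Replacing $(z,y)$ by $(|z|,|y|)$ does not increase the action (9). The unique minimizer is therefore nonnegative, and

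$$(-\partial_\eta^2+n^2+4s^2)z=gsy\ge0,\qquad(-\partial_\eta^2+m^2)y=gsz\ge0 .\tag{24}$$

Let $z_d\sim e^{-n\eta}$ be the decaying solution of the first equation without source. The function $Z=e^{n\eta}z_d$ obeys

$$Z(\eta)=1+\frac2n\int_\eta^\infty d\eta_1\left(1-e^{-2n(\eta_1-\eta)}\right)s^2Z .$$

Hence $1\le Z\le e^{2/n}$.

For $\lambda=-n$, take $z(0)=0$ and $y(0)=1$. The maximum principle gives $y\ge e^{-(n+3)\eta}$. Let $\varphi$ be the sourceless solution of the first equation with $\varphi(0)=0$ and $\varphi'(0)=1$. It satisfies $\varphi\ge\sinh(n\eta)/n$. Multiplying that equation by $\varphi$, integrating, and using $s\ge e^{-\eta}$, we obtain

$$\rho_y=\frac g{z_d(0)}\int\varphi\,s\,y\;\ge\;\frac{e^{-2/n}g}{(n+4)^2-n^2}=e^{-2/n}\sqrt{\frac{(n+1)(n+3)}{8(n+2)^2}} .\tag{25}$$

For $\lambda=n\ge4$, take $z(0)=1$ and $y(0)=0$. Then $z\ge z_d/z_d(0)\ge e^{-2/n}e^{-n\eta}$. The second equation in (24) gives

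$$\rho_z=\frac gm\int\sinh(m\eta)\,s\,z\;\ge\;\frac{e^{-2/n}g}{(n+1)^2-m^2}=e^{-2/n}\sqrt{\frac{n-3}{8(n-1)}} .\tag{26}$$

Both bounds increase with $n$, and both exceed $1/9$ at the lowest allowed $n$. So in every tensor harmonic with $\lambda\neq3$, **the conversion amplitude is greater than $1/9$**, independently of $e$, $k$ and $n$.

In particular, for every $\lambda=-n$ the lowest operator that couples to a gluon quantum is the gravitational operator $\partial^{n-3}C_-$.

For $\lambda=-3$ the result is elementary. This is the tensor mode of frequency four, to which ref. [5] assigns gluon operators with higher derivatives. Here $\Omega=-4$ and $m=-6$, and substitution shows that (8) has the exact solution

$$h=\tfrac12a_0^2\,\mathcal C\,\sinh2\eta,\qquad u=-\tfrac32h .\tag{27}$$

It vanishes at the throat and contains no gluon mode growing as $e^{6\eta}$. It is therefore the solution $X^+$ for a pure external Weyl tensor. Its momenta at $\eta=0$ are

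$$J_z=\frac{ka_0^2}6\,\mathcal C,\qquad J_y=\frac{ka_0^2}{8\sqrt3}\,\mathcal C .$$

Equivalently, $\rho_z=4/3$ and $\rho_y=1/\sqrt3$. A gluon quantum couples to the Weyl tensor with $\sqrt3/4$ times the strength of a graviton quantum.

By (19) and (A.4), the singlet state with two gluon quanta in this mode gives

$$\mathcal L=\mathcal N_k\,\frac{k^2a_0^4}{27648}\;C_{-\mu\nu\rho\sigma}C_{-\mu\nu\rho\sigma}\int_{SO(4)\times G}f^k+\dots\tag{28}$$

The dots denote operators with more derivatives or of higher order in $j$.

**Vector modes.** Put $M=|\lambda-2|$. Eq. (12) is Legendre's equation in $t$, with degree $\ell$ given by $\ell(\ell+1)=-4$. Its decaying solution is

$$v=\Gamma(1+M)\,{\sf P}_\ell^{-M}(t)\to e^{-M\eta},\qquad \ell=-\tfrac12+\tfrac i2\sqrt{15}.$$

Here and below $\Gamma(\cdot)$ is the gamma function. Let $\zeta=(2M+1+i\sqrt{15})/4$. The values of the Legendre function at the origin [15] give

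$$v(0)=\frac{\sqrt\pi\,\Gamma(1+M)}{2^{M}|\Gamma(\zeta+\frac12)|^2},\qquad v'(0)=-\frac{\sqrt\pi\,\Gamma(1+M)}{2^{M-1}|\Gamma(\zeta)|^2}.$$

We use $u=v'/m$, the on-shell action $I=-(2/\Omega)\,uv|_{\eta=0}$ and the momentum $\pi_u=kv/(3\Omega)$. For an external field with $u\to je^{M\eta}$, the kernel and the vertex are

$$I_V=\frac m\Omega\left|\frac{\Gamma(\zeta)}{\Gamma(\zeta+\frac12)}\right|^2u(0)^2,\qquad J=\frac{2k}{3|\Omega|}\;\frac{2^{M-1}|\Gamma(\zeta)|^2}{\sqrt\pi\,\Gamma(M)}\;j .\tag{29}$$

Without gravity the degree would be $\ell=0$. The kernel would then be $2u(0)^2/|\Omega|$, and the second fraction in $J$ would equal one. In this sector gravity rescales the vertex of each gluon operator by an explicit factor.

**Scalar modes.** For each $n\ge3$, the external data are components of $\partial^{n-1}F_+/f$ and $f\,\partial^{n-3}F_-$. They grow with exponents $n-1$ and $n+1$. The $2\times2$ matrices $\mathcal K$ and $J$ follow from (15) and (18), using the convergent series solutions of (B.3). We have shown that $\mathcal K$ is positive and $J$ is invertible, so both operators are generated. No curvature operator appears linearly, because there is no scalar graviton.

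## 7 Conclusion

We have computed wormhole wave functions and vertices for weakly coupled YM theory with the gravitational perturbations included. The wave functions (16) and the vertex (19) cover any compact non-abelian gauge group, all harmonics, and any fixed number of quanta in the perturbations.

For large wormholes the decoupled approximation fails at leading order. Gravity reverses the sign of the action for the lowest tensor mode and changes the vertex of the symmetric state by the factor (20). It also converts gluons into gravitons with an amplitude bounded below uniformly in the harmonic. This produces the mixed operators (22) and (28).

Our coefficients are ratios at fixed $k$, since the common factor $\mathcal N_k$ has not been evaluated. They hold to leading order in $1/k$ for each fixed harmonic. We have not treated finite $e^2k$, where the background becomes an elliptic function of $\eta$ and the duality charge is no longer conserved.

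## Appendix A: Harmonics and Covariant Expressions

The forms $\omega^a$ obey $\nabla_j\omega^a_k=\epsilon_{jka}$ and transform as $(1,0)$ under $SU_L(2)\times SU_R(2)$. Transverse one-forms with curl eigenvalue $\Omega=l\ge2$ form the representation $(\frac l2,\frac l2-1)$. Those with $\Omega=-l$ form $(\frac l2-1,\frac l2)$.

The colour index adds a factor $(1,0)$, so the left spin changes by $+1$, $0$ or $-1$. Comparing with the metric harmonics gives the table in section 2, apart from the $n=1$ scalar, which is the background. Each representation occurs once for given $\Omega$.

*Tensors.* For a transverse traceless harmonic $G_{ij}$, the forms $G^a_i=G_{ij}\omega^a_j$ are transverse. The identity $\epsilon_{ijk}\epsilon_{jba}G_{kb}=-G_{ia}$ gives

$${\rm curl}\,G^a=(\lambda-1)\,G^a .\tag{A.1}$$

The overlap of the gluon mode with $h$ is therefore one.

*Scalars.* For a scalar harmonic $Y$, the forms $Y\omega^a$ have total squared norm 3. Their divergences $\omega^a\cdot\nabla Y$ are harmonics of the same degree, so the longitudinal part has squared norm 1.

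Let $w_\pm$ be the squared norms of the parts with $\Omega_\pm=1\pm n$. Then $w_++w_-=2$. Also $\sum w_\pm\Omega_\pm=\langle Y\omega^a\cdot{\rm curl}(Y\omega^a)\rangle=6$. Hence

$$w_\pm=1\pm\frac2n,\qquad \omega^a\times\nabla Y=(2-{\rm curl})(Y\omega^a),\tag{A.2}$$

where the second relation is the product rule for the curl.

*Vectors.* For a vector harmonic $S$, the forms $\omega^a\times S$ have squared norm 2 and divergence $(2-\lambda)\,\omega^a\cdot S$. The functions $\omega^a\cdot S$ have $-\nabla^2=\lambda(\lambda-2)$. The transverse part therefore has squared norm

$$2-\frac{(\lambda-2)^2}{\lambda(\lambda-2)}=\frac{\lambda+2}\lambda .\tag{A.3}$$

*Covariant expressions.* In Riemann normal coordinates, the $n=3$ external graviton is $\mathcal C_{ij}=-\frac13C_{irjr}$. For a Weyl tensor of one duality, $C_{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}=16\,C_{irjr}C_{irjr}$. The self-dual gauge field has $F^a_{ri}={\sf f}^a_i/2$. To lowest order in $\delta$ this gives

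$$C_\pm^2=144\,{\rm tr}\,\mathcal C^2,\qquad F_+^aF_+^a=3f^2,\qquad C_{\mu\nu\rho\sigma}F^a_{+\mu\nu}F^a_{+\rho\sigma}=-24f^2\,{\rm tr}(\mathcal C\delta).\tag{A.4}$$

## Appendix B: Reduction of the Scalar Sector

We set

$$\phi=a_0(\cosh\eta+\psi Y),\quad\Pi=a_0(\sinh\eta+\varpi Y),\quad N=1+\nu Y,\quad\beta=b\nabla Y .$$

Let $U_\pm$ and $V_\pm$ be the coefficients of the two transverse parts of $Y\omega^a$ in $u^a$ and $v^a$. Write $\Lambda=n^2-1$, so that $\Omega_\pm m_\pm=\Lambda$. Eqs. (2), (7) and (A.2) give

$$\begin{aligned}\mathcal L_S={}&\sum_\pm w\left[\frac2\Omega\big(2VU'+m(U^2-V^2)\big)+8\nu U+8bmV\right]\\&+24\Big[-2\varpi\psi'+\varpi^2-n^2\psi^2+\nu\big(2\varpi\sinh\eta-\tfrac23(n^2+2)\psi\cosh\eta\big)\\&\qquad+\Lambda b\big(\tfrac43\psi\sinh\eta-\tfrac23\varpi\cosh\eta\big)+\tfrac19\Lambda(n^2-4)b^2\cosh^2\!\eta\Big].\end{aligned}\tag{B.1}$$

The resulting equations are invariant under time reparametrizations $T(\eta)$:

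$$\delta U_\pm=0,\quad\delta V_\pm=2\Omega_\pm T,\quad\delta\nu=T',\quad\delta b=T,\quad\delta\psi=T\sinh\eta,\quad\delta\varpi=\tfrac13(n^2+2)T\cosh\eta .$$

We can therefore choose $\varpi=0$ for all $\eta$. This gauge is regular at the throat and keeps that slice maximal.

Introduce new variables by

$$U_\pm=\frac D2\pm\frac{\xi}{w_\pm},\qquad m_\pm V_\pm=\frac W2\pm\frac{\sigma}{w_\pm}.$$

The lapse constraint gives $\psi=sD/(2n^2+4)$. Eliminating $b$ and $\sigma$ leaves

$$\begin{aligned}\frac\Lambda2\mathcal L_S={}&WD'-\frac{W^2}2-\frac{3s^2(W+\tau tD)^2}{n^2-4}-\frac{3\Lambda n^2s^2D^2}{(n^2+2)^2}\\&+\frac{n^2-3}2D^2-4nD\xi+\frac{2n^2}{n^2-4}\left[\xi'^2+(n^2+5)\xi^2\right].\end{aligned}\tag{B.2}$$

Now put $\tilde W=W+\tau tD$. The term $-\tau tDD'$ that appears can be integrated by parts, with no contribution from the throat. The extra terms proportional to $D^2$ then have the constant coefficient

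$$\frac{\tau s^2}2-\frac{\tau^2t^2}2-\frac{3\Lambda n^2s^2}{(n^2+2)^2}=-\frac{\tau^2}2 .$$

Eliminating $\tilde W$ gives (13). The equations of motion are

$$\begin{aligned}D'&=-\tau tD+\Big(1+\frac{6s^2}{n^2-4}\Big)\tilde W,\\ \tilde W'&=\tau t\tilde W+(n^2-3-\tau^2)D-4n\xi,\\ \xi''&=(n^2+5)\xi-\frac{n^2-4}nD .\end{aligned}\tag{B.3}$$

At infinity their squared exponents are $(n\mp1)^2$, in agreement with the free scalar frequencies of ref. [5].

## References

[1] S. W. Hawking, Phys. Rev. D37 (1988) 904.

[2] S. Coleman, Nucl. Phys. B307 (1988) 867; S. B. Giddings and A. Strominger, Nucl. Phys. B307 (1988) 854.

[3] H. F. Dowker, Nucl. Phys. B331 (1990) 194.

[4] H. F. Dowker and R. Laflamme, Nucl. Phys. B366 (1991) 209.

[5] A. Lukas, *Wormhole Effects on Yang-Mills Theory*, arXiv:gr-qc/9407037.

[6] D. Kapetanakis, G. Koutsoumbas, A. Lukas and P. Mayr, *Quantum Cosmology with Yang-Mills Fields*, arXiv:hep-th/9403131.

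[7] A. Hosoya and W. Ogura, Phys. Lett. B225 (1989) 117; Y. Verbin and A. Davidson, Phys. Lett. B229 (1989) 364.

[8] D. Marolf and J. E. Santos, *AdS Euclidean wormholes*, arXiv:2101.08875.

[9] R. R. Caldwell, C. Devulder and N. A. Maksimova, arXiv:1604.08939; A. J. Tishue and R. R. Caldwell, arXiv:2105.08073.

[10] S. Coleman and K. Lee, Nucl. Phys. B329 (1990) 387; B. Grinstein and J. Maharana, *Vertex Operators for Axionic Wormholes*, FERMILAB-PUB-89/121-T; E. Witten, *Duality and Axion Wormholes*, arXiv:2601.01587.

[11] S. Deser and C. Teitelboim, Phys. Rev. D13 (1976) 1592.

[12] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), chapter 4.

[13] J. J. Halliwell and S. W. Hawking, Phys. Rev. D31 (1985) 1777.

[14] V. Moncrief, Phys. Rev. D18 (1978) 983.

[15] *NIST Digital Library of Mathematical Functions*, eqs. 14.5.1 and 14.5.2.
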